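\documentclass{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\h}{{\rm H}}
\newcommand{\T}{\mathbb T}
\newcommand{\Hs}{\mathbb H}
\newcommand{\Ls}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Dom}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\mr}{\mathrm{MR}}

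\begin{document}
\title[Tipping for the stochastic primitive equations]{Noise-induced tipping for the 3D primitive equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced three-dimensional primitive equations with small Stratonovich transport noise, and no other noise, on exponentially long time scales. Finitely many noise modes connect any two disjoint attractors at a finite, positive cost, and make the invariant measure unique. The time needed to reach the edge of the basin of a transitive, possibly chaotic, attractor obeys an Arrhenius law. Under assumptions on the deterministic dynamics alone, we prove the Arrhenius and exponential laws for transitions between attractors, and the large deviation principle for the invariant measures. The main tool is a feedback on the advecting velocity which synchronizes any two solutions.
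\end{abstract}
\maketitle

\section{Introduction}

Large-scale models of the ocean and the atmosphere are built on the primitive equations, whose global regularity was proved by Cao and Titi \cite{CT}. Unresolved eddies are often represented in these models by transport noise. We ask whether such a noise can move the circulation from one stable regime to another, and how long this takes. On $\Dom=\T^2\times(-h,0)$, with vertical variable $z$, we consider
\begin{equation}\label{eq:PE}
\left\{\begin{aligned}
&\dd v=[\Delta v-u\cdot\nabla v-\nabla_\h P-k_0v^\perp+f_v]\dd t+\sqrt\eps\,\textstyle\sum_{n}[\phi_n\cdot\nabla v-\nabla_\h\widetilde P_n]\circ\dd\beta^n,\\
&\dd\theta=[\Delta\theta-u\cdot\nabla\theta+f_\theta]\dd t+\sqrt\eps\,\textstyle\sum_{n}\phi_n\cdot\nabla\theta\circ\dd\beta^n,\\
&u=(v,w),\qquad\nabla\cdot u=0,\qquad\partial_zP+\theta=0,\qquad\partial_z\widetilde P_n=0,
\end{aligned}\right.
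\end{equation}
with the boundary conditions
\begin{equation}\label{eq:BC}
w=0,\ \ \partial_zv=0\ \text{ on }\partial\Dom,\qquad \partial_z\theta(\cdot,-h)=\partial_z\theta(\cdot,0)+\alpha\theta(\cdot,0)=0.
\end{equation}
Here $v$ and $w$ are the horizontal and vertical velocities, $\theta$ is the temperature, $k_0\in\mathbb R$ is the Coriolis parameter and $\alpha>0$. The force $f=(f_v,f_\theta)\in L^2$ is steady and of arbitrary size, and $v$ and $f_v$ have mean zero. The $\beta^n$ are independent Brownian motions. The fields $\phi_n$ are divergence free and tangent to $\partial\Dom$, and $\sum_n\|\phi_n\|_{C^1}^2<\infty$.

\subsection{Motivation and the tipping law}
Agresti and Theewis \cite{AT} proved a large deviation principle (LDP) on bounded time intervals for the primitive equations with transport noise. One of their motivations is the noise-induced collapse of the overturning circulation, computed in \cite{SGD} for a two-dimensional model. A finite-time LDP leaves two questions about such a transition open. The first is whether its cost is finite. This is unclear, because transport noise supplies no energy and its range depends on the state. The second is whether this cost determines the waiting time. The following special case of our results answers both.

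\begin{theorem}[Tipping by transport noise]\label{t:intro}
There is $N=N(h,\alpha,k_0,f)$ such that the following holds whenever the span of $(\phi_n)$ contains the first $N$ velocity modes.
\begin{enumerate}
\item For small $\eps>0$, \eqref{eq:PE}--\eqref{eq:BC} is globally well posed in $H^1$ and has exactly one invariant probability measure.
\item For any two disjoint attractors $A,A'$ of the deterministic system, the least action $V(A,A')$ needed to pass from $A$ to $A'$ satisfies $0<V(A,A')<\infty$.
\item Suppose that $A$ is transitive, and that every state outside its basin is a limit of states in the basin of $A'$. Let $\tau$ be the time needed to reach a small neighbourhood of $A'$. Then, for every initial state in the basin of $A$, as $\eps\downarrow0$,
\[
\eps\log\E\tau\to V(A,A'),\qquad \P(\tau>t\,\E\tau)\to e^{-t}\quad(t\ge0).
\]
\end{enumerate}
\end{theorem}

The attractor $A$ may be steady, periodic or chaotic, and nothing is assumed about the dynamics on the basin boundary. The full results are Theorems \ref{t:erg}--\ref{t:stat}. They also cover several attractors and the LDP for the invariant measures. As usual in Freidlin--Wentzell theory, the deterministic phase portrait is an input: we do not determine it for any particular force.

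\subsection{Related literature}
The finite-dimensional theory is in \cite{FW}, and the exponential law goes back to \cite{Day}. For SPDEs, exit problems are studied in \cite{BCF,SS}. LDPs for invariant measures with non-trivial limiting dynamics and additive noise are due to Martirosyan \cite{M1,M2}; see \cite{BFZ,LLSW} for recent developments. The stationary LDP of \cite{LTZ} allows transport noise. It requires the dissipation to dominate the nonlinearity, so that the deterministic stationary solution is unique and no tipping occurs. Ergodicity induced by transport noise is studied for other equations in \cite{GGM}.

For the primitive equations, unique ergodicity is known for additive white noise, both non-degenerate \cite{Ag} and degenerate \cite{LLL}. With transport noise, well-posedness \cite{AHHS} and the finite-time LDP \cite{AT} were proved when $\phi_n^1,\phi_n^2$ do not depend on $z$. We know of no earlier result on transition times or unique ergodicity for these equations with pure transport noise and large forcing.

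\subsection{Strategy and novelties}
With additive noise, one makes a solution $U'$ follow a solution $U$ by a force proportional to the low modes of $U-U'$. This use of the Foias--Prodi estimate \cite{FP} underlies asymptotic coupling \cite{GMR} and the treatment of the quasi-potential in \cite{M1}. A transport control cannot produce that force, since it is always orthogonal to $U'$.

We act on the advecting velocity instead. We choose the control so that, in the low modes, $U'$ is advected by the velocity of $U$. This removes the low-mode part of the stretching term from the equation for $U'-U$, and viscosity absorbs the rest. The noise cancels in the energy balance of $U'-U$, so the same feedback works for the skeleton equation and for the SPDE. It gives finiteness and lower semicontinuity of the quasi-potential, and the loss of memory needed for the exponential law.

The feedback needs noise fields that depend on $z$, which \cite{AHHS,AT} do not cover. We therefore prove the required small-noise estimates as a tool. We add to the $L^4$ and $\partial_z$ estimates of \cite{CT,HK,AHHS} a norm with one horizontal derivative and minus one vertical derivative.

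\section{Preliminaries, assumptions and main results}

\subsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Dom)$, $\bar g$ for the vertical average, and $L^p_zH^s$ for $L^p(-h,0;H^s(\T^2))$. Let $\Q g=\nabla_\h\Delta_\h^{-1}\nabla_\h\cdot\bar g$ and $\mathbb P=I-\Q$. On pairs $U=(v,\theta)$ we put $\Q U=(\Q v,0)$. Let
\[
\Ls=\big\{(v,\theta)\in L^2(\Dom;\mathbb R^3):\ \nabla_\h\cdot\bar v=0,\ \textstyle\int_\Dom v=0\big\},\qquad u(U)=\big(v,-\int_{-h}^z\nabla_\h\cdot v\big).
\]
The operator $\sA=-\Delta$ with the conditions \eqref{eq:BC} is self-adjoint on $\Ls$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. We denote by $\Pi_N$ the projection onto the first $N$ eigenfunctions. Set $\Hs^s=D(\sA^{s/2})$ and $\|U\|_s=\|\sA^{s/2}U\|$, so that $\Hs^1=H^1\cap\Ls$. We also use
\[
\|U\|_*=\|U\|_{H^1_zH^{1/2}}\lesssim\|U\|_{3/2},\qquad \|U\|_{\mr}^2=\sup_{[0,T]}\|U\|_1^2+\int_0^T\|U\|_2^2\dd t.
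\]
By interpolation, $\int_0^T\|U\|_{3/2}^4\dd t\le\|U\|_\mr^4$.

\subsection{Reformulation and solution notion}
For a divergence-free field $b$ tangent to $\partial\Dom$, the operator $\sT_bU=\mathbb P[b\cdot\nabla U]$ is skew-symmetric on $\Ls$. Put $\sT_n=\sT_{\phi_n}$ and $\sN(U,U')=\sT_{u(U)}U'$. After multiplying $\theta$ and $f_\theta$ by a large constant $1/\kappa$, the buoyancy and Coriolis terms become $\sJ U=\mathbb P(\kappa\nabla_\h\int_{-h}^z\theta-k_0v^\perp,0)$, with
\[
\|\sJ U\|\lesssim\|U\|_1,\qquad|(\sJ U,U)|\le\tfrac14\|U\|_1^2.
\]
Let $F(U)=-\sA U-\sN(U,U)+\sJ U+\mathbb Pf$. A \emph{control} is a progressively measurable $\ell^2$-valued process $\varphi$ whose cost $I_T(\varphi)=\frac12\int_0^T|\varphi|^2\dd t$ is, for each $T$, bounded by a constant. The controlled equation is
\begin{equation}\label{eq:C}
\dd U=\Big[F(U)+\sum_n\varphi_n\sT_nU+\frac\eps2\sum_n\sT_n^2U\Big]\dd t+\sqrt\eps\sum_n\sT_nU\dd\beta^n,\qquad U(0)=x\in\Hs^1.
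\end{equation}
A solution is an adapted process with paths in $C([0,\infty);\Hs^1)\cap L^2_{\rm loc}([0,\infty);\Hs^2)$ which satisfies \eqref{eq:C} in $\Ls$. We denote it by $U_x^{\eps,\varphi}$. The case $\varphi=0$ is \eqref{eq:PE}--\eqref{eq:BC}; we then write $U_x$, or $U$ under $\P_x$. The case $\eps=0$ is the \emph{skeleton equation}, with solution $S^\varphi_tx$. The deterministic semiflow is $S_t=S_t^0$.

By skew-symmetry, every solution satisfies, pathwise and whatever the control,
\begin{equation}\label{eq:energy}
\tfrac{\mathrm d}{\mathrm dt}\|U\|^2+\|U\|_1^2\le b_0:=2\|f\|^2/\lambda_1.
\end{equation}
With $R^2=1+b_0/\lambda_1$, define
\[
\X=\{x\in\Hs^1:\|x\|\le R\},\qquad K=\{x\in\X:\|x\|_1^2\le R^2+b_0\}.
\]
Every solution enters $\X$ within a deterministic time and stays there. Afterwards it \emph{visits $K$ in every closed time interval of length one}. We take $\X$ as phase space and give it the $L^2$ metric $d$. Closed $\Hs^1$-balls of $\X$ are then compact. For $B\subset\X$, let $B^\rho=\{x\in\X:d(x,B)\le\rho\}$ and $\tau(B)=\inf\{t\ge0:U(t)\in B\}$.

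\begin{assumption}\label{ass}
The span of $(\phi_n)$ contains the finite-dimensional space $u(\Pi_N\Ls)$, where $N=N(h,\alpha,k_0,f)$ is fixed in \eqref{eq:N}.
\end{assumption}

\begin{remark}
The space $u(\Pi_N\Ls)$ consists of trigonometric polynomials. A smooth Kraichnan-type noise containing all such modes satisfies Assumption \ref{ass} for every force. Dependence on $z$ matters: if $\phi_n^1,\phi_n^2$ and $f_v$ are independent of $z$ and $f_\theta=0$, then no control can leave the set $\{\partial_zv=0,\ \theta=0\}$.
\end{remark}

\subsection{Main results}
As in \cite{M1}, the \emph{quasi-potential} is
\[
V(x,y)=\lim_{\delta\downarrow0}\ \inf\{I_T(\varphi):\ T\ge0,\ \|S_T^\varphi x-y\|<\delta\},\qquad x,y\in\X,
\]
where $\varphi$ is deterministic. If an argument of $V$ is a set, we take the infimum over that set.

\begin{definition}
Let $M\subset\X$ be non-empty, compact and invariant, i.e.\ $S_tM=M$ for all $t\ge0$.
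\begin{enumerate}
\item $M$ is an \emph{attractor} if $\sup_{x\in M^\rho}d(S_tx,M)\to0$ for some $\rho>0$. Its \emph{basin} is the open set $\{x\in\X:d(S_tx,M)\to0\}$.
\item $M$ is \emph{indecomposable} if, for all $x,y\in M$ and $\eta>0$, there are $x=x_0,\dots,x_k=y$ in $M$ and $t_i\ge1/\eta$ with $\sum_i\|S_{t_i}x_i-x_{i+1}\|^2<\eta$.
\end{enumerate}
\end{definition}

A transitive set, meaning the $\omega$-limit set of one of its points, is indecomposable. So is a compact connected $C^1$ manifold of equilibria. We say that an orbit \emph{accumulates on} a set if its $\omega$-limit set meets that set. In the four theorems below, Assumption \ref{ass} is in force.

\begin{theorem}[Ergodicity and finite barriers]\label{t:erg}
There are $\eps_0,C>0$ such that:
\begin{enumerate}
\item for $0<\eps\le\eps_0$, \eqref{eq:PE}--\eqref{eq:BC} has a unique invariant probability measure $\mu^\eps$ on $\Hs^1$;
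\item $\limsup_{\eps\downarrow0}\eps\log\sup_{x\in\X}\E_x\tau(O)\le C$ for every open set $O$ that meets a compact invariant set;
\item $0<V(A,A')\le C\,d(A,D')^2$ for all disjoint attractors $A,A'$, where $D'$ is the basin of $A'$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Reaching the edge of a basin]\label{t:edge}
Let $A$ be an indecomposable attractor with basin $D\ne\X$. Put $Z=\X\setminus D$ and $\nu=V(A,Z)$. Then $0<\nu<\infty$. For all $x\in D$ and $\eta>0$, and all sufficiently small $\delta>0$,
\[
\lim_{\eps\downarrow0}\P_x\big(e^{(\nu-\eta)/\eps}\le\tau(Z^\delta)\le e^{(\nu+\eta)/\eps}\big)=1.
\]
\end{theorem}

\begin{theorem}[Tipping]\label{t:tip}
Let $A,A'$ be disjoint attractors with basins $D,D'$. Assume that $A$ is indecomposable and that $D\cup D'$ is dense in $\X$. Let $\tau=\tau((A')^r)$, with $r>0$ sufficiently small, and let $x\in D$.
\begin{enumerate}
\item As $\eps\downarrow0$, the law of $\tau/\E_x\tau$ under $\P_x$ tends to the exponential law of mean one.
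\item Suppose moreover that every orbit accumulates on the union of $\overline{D'}$ and finitely many fixed indecomposable sets. Then $\eps\log\E_x\tau\to V(A,A')$.
\end{enumerate}
\end{theorem}

Here $A'$ may be a union of several attractors. If $\X=D\cup\overline{D'}$, the hypothesis of (2) holds with the single set $A$. This gives Theorem \ref{t:intro}(3).

\begin{theorem}[LDP for the invariant measures]\label{t:stat}
Suppose that every orbit accumulates on the union of the disjoint indecomposable sets $M_1,\dots,M_m$. Let $V_{ij}=V(M_i,M_j)$. Let $\mathcal W_i$ be the minimum of $\sum_{(j\to k)\in g}V_{jk}$ over the spanning trees $g$ of $\{1,\dots,m\}$ directed towards $i$. Then $(\mu^\eps)$ satisfies the LDP on $\X$, with speed $1/\eps$ and good rate function
\[
W(y)=\min_i\big(\mathcal W_i+V(M_i,y)\big)-\min_i\mathcal W_i.
\]
\end{theorem}

\section{Proof of the main results}

We first state four propositions and deduce the theorems from them. The first two are proved in Section \ref{s:est}, and the last two in Section \ref{s:sync}.

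\begin{proposition}[Well-posedness and stability]\label{p:wp}
There is $\eps_1>0$ such that \eqref{eq:C} has a unique solution for all $\eps\in[0,\eps_1]$, all $x\in\Hs^1$ and all controls. For all $x,x'\in\Hs^1$, almost surely,
\begin{equation}\label{eq:stab}
\|U_{x'}^{\eps,\varphi}(t)-U_x^{\eps,\varphi}(t)\|^2\le\|x-x'\|^2\exp\Big(C_0\int_0^t\|U_x^{\eps,\varphi}\|_*^4\dd s\Big).
\end{equation}
If $\|x\|_1,\|x'\|_1,I_T(\varphi),I_T(\varphi')\le\rho$, then, with $C=C(\rho,T)$,
\begin{gather}
\|S^\varphi x\|_\mr\le C,\qquad\E\Big(\int_0^T\|U_x^{\eps,\varphi}\|_*^4\dd t\Big)^2\le C,\label{eq:bounds}\\
\E\big[1\wedge\|U_{x'}^{\eps,\varphi'}-S^\varphi x\|_\mr^2\big]\le C\big(\sqrt\eps+\|x-x'\|_1^2+\E I_T(\varphi-\varphi')\big).\label{eq:comp}
\end{gather}
\end{proposition}

\begin{proposition}[Uniform LDP]\label{p:ldp}
Let $\rho,T,s,\delta,\eta>0$ and $\Phi_x(s)=\{S^\varphi x:I_T(\varphi)\le s\}$. For small $\eps$, uniformly over $\|x\|_1\le\rho$ and deterministic $\varphi$ with $I_T(\varphi)\le s$,
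\begin{align}
\P(\|U_x-S^\varphi x\|_\mr<\delta)&\ge e^{-(I_T(\varphi)+\eta)/\eps},\label{eq:low}\\
\P(\operatorname{dist}_\mr(U_x,\Phi_x(s))\ge\delta)&\le e^{-(s-\eta)/\eps}.\label{eq:up}
\end{align}
\end{proposition}

\begin{proposition}[Shadowing]\label{p:shadow}
For each $\rho>0$ there is $C$ with the following property. Let $x,x'\in\X$ satisfy $\min(\|x\|_1,\|x'\|_1)\le\rho$, and let $\varphi$ be deterministic and bounded with $I_\infty(\varphi)\le\rho$. Then there is $\psi$ such that
\[
I_\infty(\psi)\le C\|x-x'\|^2,\qquad\|S_t^{\varphi+\psi}x'-S_t^\varphi x\|\le Ce^{-\lambda_1t/4}\|x-x'\|\quad(t\ge0).
\]
\end{proposition}

\begin{proposition}[Coupling]\label{p:coupling}
There are $\eps_0,C_1>0$ with the following property. For $0<\eps\le\eps_0$ and $x\in\X$ with $\|x\|_1\le\rho$, there is a random variable $\Xi\ge0$ with $\P(\Xi>s)\le C(\rho)/s$ for $s>0$. For all $x'\in\X$ and $b>0$, there are a process $U'$ and a probability $\widetilde\P\sim\P$ such that:
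\begin{enumerate}
\item under $\widetilde\P$, $U'$ is an uncontrolled solution starting from $x'$, for the same filtration;
\item $\E[\mathrm d\P/\mathrm d\widetilde\P]\le e^{b/\eps}$;
\item on $\{C_1e^\Xi\|x-x'\|^2<b\}$, we have $\|U'(t)-U_x(t)\|^2\le e^{\Xi-\lambda_1t/2}\|x-x'\|^2$ for all $t\ge0$.
\end{enumerate}
\end{proposition}

By \eqref{eq:stab}, $S$ is a continuous semiflow on $\X$, and $U$ is a Feller, hence strong Markov, process on $\X$. Since orbits visit $K$, \eqref{eq:bounds} shows that a fixed $\Hs^1$-ball contains $S_t\X$ for all $t\ge1$. This ball contains every compact invariant set, and $\omega$-limit sets are non-empty, compact and invariant. Finally, \eqref{eq:comp} and \eqref{eq:up} with small $s$ give $c=c(\rho,T,\delta)>0$ such that
\begin{equation}\label{eq:dev}
\sup_{\|x\|_1\le\rho}\P(\|U_x-Sx\|_\mr\ge\delta)\le e^{-c/\eps}.
\end{equation}
Here and below, exponential estimates hold for $\eps$ small, depending on the parameters already fixed.

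\subsection{The quasi-potential}
\begin{lemma}\label{l:V}
\begin{enumerate}
\item $V(x,y)\le V(x,x')+V(x',y)$, and $V$ is lower semicontinuous on $\X\times\X$.
\item There is $C$ such that $V(x,y)\le C$ whenever $x\in\X$ and $y$ lies in a compact invariant set.
\item $V=0$ on $M\times M$ if $M$ is indecomposable.
\item If $A$ is an attractor with basin $D$ and $\|x\|_1\le\rho$, then $V(x,A)\le C(\rho)\,d(x,D)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:comp}, bounded controls suffice in the definition of $V$.

(1) Choose a control leading from $x'$ close to $y$. By \eqref{eq:stab}, it also works from a neighbourhood of $x'$. Concatenation gives the triangle inequality. Next let $(x_k,y_k)\to(x,y)$ with $V(x_k,y_k)$ bounded. By Proposition \ref{p:shadow}, a path from $x$ can follow an almost optimal path from $x_k$ to $y_k$, whatever its duration. The error and the extra cost tend to zero.

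(2) Write $y=S_Ty_T$ with $y_T$ in the invariant set. Shadow the orbit of $y_T$ from $x$, and let $T\to\infty$.

(3) Take a chain as in the definition, with $\eta$ so small that $Ce^{-\lambda_1/(4\eta)}\le\frac12$. Shadow its pieces in turn. The distance $e_i$ to $x_i$ at the start of piece $i$ satisfies $e_0=0$ and $e_{i+1}\le e_i/2+\|S_{t_i}x_i-x_{i+1}\|$. Hence $\sum e_i^2\le4\eta$. The cost is at most $4C\eta$, and the final error is at most $2\sqrt\eta$.

(4) Shadow the orbit of a point of $D$. The controlled path accumulates at a point of $A$.
\end{proof}

\subsection{Estimates on long time intervals}
\begin{lemma}\label{l:prob}
Let $s,\eta>0$.
\begin{enumerate}
\item There is a closed $\Hs^1$-ball $K_s$ of $\X$ with $\sup_{x\in\X}\P_x(U([1,2])\not\subset K_s)\le e^{-s/\eps}$.
\item For closed $B,B'\subset K_s$ and $t>0$, $\limsup_{\eps\downarrow0}\eps\log\sup_{x\in B}\P_x(U(t)\in B')\le-V(B,B')$.
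\item Let $O$ be open. If $V(\cdot,O)\le\nu$ on a compact set $B$, then $\inf_{x\in B}\P_x(\tau(O)\le T)\ge e^{-(\nu+\eta)/\eps}$ for some $T$. If $V(\cdot,O)\le\nu$ on $\X$, then
\[
\sup_{x\in\X}\E_x\tau(O)\le e^{(\nu+\eta)/\eps},\qquad\sup_{x\in\X}\P_x(\tau(O)>e^{(\nu+\eta)/\eps})\le e^{-s/\eps}.
\]
If $V(\cdot,Z)\le\nu$ for a forward invariant set $Z\subset O$, the same bounds hold for the first positive integer time in $O$.
\item Let $Z$ be closed and forward invariant, and let every orbit accumulate on $Z$. For each $\varrho>0$ there is $T\in\mathbb N$ with $\sup_{x\in\X}\P_x(U(k)\notin Z^\varrho\text{ for }k=1,\dots,T)\le e^{-s/\eps}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Restart at the first visit to $K$, and use \eqref{eq:up} and \eqref{eq:bounds}.

(2) By compactness and lower semicontinuity, $V(B,(B')^\delta)\to V(B,B')$ as $\delta\downarrow0$. Apply \eqref{eq:up}.

(3) Each $x\in B$ can be steered into $O$ at a cost below $\nu+\eta/2$. By \eqref{eq:stab}, on the event in \eqref{eq:low} with small $\delta$, solutions starting near $x$ also arrive in $O$. A finite cover of $B$ gives the first claim. For the second, take $B=K_1$, replace $\eta$ by $\eta/2$, and use (1) and the Markov property to repeat the trial. For the last claim, steer close to a point of $Z$ and continue without control until the next integer time.

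(4) By forward invariance of $Z$, each orbit comes arbitrarily close to $Z$ at integer times. By compactness, there is $T_0\in\mathbb N$ such that every orbit from $K_{s+1}$ lies in $Z^{\varrho/2}$ at one of the times $1,\dots,T_0$. By \eqref{eq:dev}, a block of length $T_0$ starting in $K_{s+1}$ misses $Z^\varrho$ with probability at most $e^{-c/\eps}$. So $n$ consecutive blocks after time $1$ all miss it with probability at most $e^{-nc/\eps}+ne^{-(s+1)/\eps}$. Take $n$ large.
\end{proof}

\begin{lemma}[Trapping]\label{l:trap}
Let $A$ be an attractor with basin $D$, and let $\rho>0$. There is $\rho'\in(0,\rho)$, with $A^{\rho'}\subset D$, such that the following holds. For each $\delta>0$ there are $T\ge1$ and $c>0$ such that, for all $x\in A^{\rho'}$, with probability at least $1-e^{-c/\eps}$,
\[
U_x(t)\in A^\rho\ \text{ for }0\le t\le e^{c/\eps},\qquad U_x(t)\in A^\delta\ \text{ for }T\le t\le e^{c/\eps}.
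\]
Consequently $V(A,\X\setminus A^\rho)>0$.
\end{lemma}
\begin{proof}
By uniform attraction and \eqref{eq:stab}, there is $\varrho$ such that orbits from $A^\varrho$ stay in $A^{\rho/2}$ and converge uniformly to $A$. Compare $U_x$ with the solution starting at a nearest point of $A$, using \eqref{eq:stab} and \eqref{eq:dev}. If $\rho'$ is small, then $U_x$ stays in $A^\varrho$ on $[0,1]$, up to an exponentially small probability. In that interval it visits $K$.

Fix $\delta'\le\varrho$. By \eqref{eq:dev}, there are $T'\ge1$ and $c'>0$ such that a solution from $K\cap A^\varrho$ stays in $A^\rho$ on $[0,T'+1]$ and in $A^{\delta'}$ on $[T',T'+1]$, except with probability $e^{-c'/\eps}$. During the last interval it visits $K\cap A^\varrho$ again. Repeating this $e^{c'/(2\eps)}$ times proves the first inclusion. For the second, let $\delta'$ be so small that the first inclusion holds with $(\delta,\delta')$ in place of $(\rho,\rho')$, and restart on reaching $A^{\delta'}$. The last assertion follows from \eqref{eq:low}.
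\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:erg}}]
By \eqref{eq:energy}, the time-averaged laws of $U$ are tight in $\X$, and every invariant measure is carried by $\X$. The Krylov--Bogoliubov argument gives existence. Let $\mu,\mu'$ be ergodic, and let $G$ be bounded and Lipschitz on $\X$. Choose $x$ and $x'$ from which the time averages of $G$ converge a.s.\ to $\mu(G)$ and $\mu'(G)$, respectively. Apply Proposition \ref{p:coupling}, with $b$ so large that the event in (3) has positive probability. Since $\widetilde\P\sim\P$, we get $\mu(G)=\mu'(G)$. This proves (1).

Part (2) follows from Lemmas \ref{l:V}(2) and \ref{l:prob}(3). Part (3) follows from Lemmas \ref{l:V}(4) and \ref{l:trap}.
\end{proof}

\subsection{The Arrhenius lower bound}
\begin{proposition}\label{p:lower}
Let $A$ be an indecomposable attractor with basin $D$. Let $Z\ne\emptyset$ be closed, forward invariant and disjoint from $D$, with $V(\cdot,A\cup Z)=0$ on $\X$. Suppose that every orbit accumulates on $Z\cup M_1\cup\dots\cup M_m$, where $M_1=A$ and each $M_i$ is indecomposable. Then, for $x\in D$, $\eta>0$ and all small $\delta$,
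\[
\P_x\big(\tau(Z^\delta)\le e^{(V(A,Z)-\eta)/\eps}\big)\to0.
\]
\end{proposition}
\begin{proof}
Put $M_0=Z$, $V_{ij}=V(M_i,M_j)$ and $\nu=V_{10}$. These numbers are finite by Lemma \ref{l:V}(2), since $Z$ contains an $\omega$-limit set. We prove the claim with $4m\eta$ in place of $\eta$. Let $s=\nu+1$, $n=e^{(\nu-4m\eta)/\eps}$ and $B_i=M_i^\varrho\cap K_s$. As $\nu>0$, we may assume $4m\eta<\nu$. Choose $\varrho$ so small that $V(B_i,B_j)\ge V_{ij}-\eta$ and that the orbit of $x$ avoids $Z^{2\varrho}$.

Label an integer time $k$ by the least $i$ with $U(k)\in B_i$, if there is one. By Lemma \ref{l:prob} and \eqref{eq:dev}, the following hold on $[1,n+1]$ with probability tending to one:
\begin{itemize}
\item $U$ stays in $K_s$;
\item among any $T$ consecutive integers, one is labelled;
\item every interval of length $e^{\eta/\eps}$ contains a label $0$ or $1$;
\item a label $1$ occurs before $U$ reaches $Z^\varrho$.
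\end{itemize}
If $\delta$ is small, then by \eqref{eq:stab} and \eqref{eq:dev} a solution from $Z^\delta\cap K_s$ stays in $Z^\varrho$ for one unit of time, with probability tending to one. It therefore suffices to exclude a label $0$ up to time $n+1$.

Let $k_*$ be the first time labelled $0$, and let $k_0$ be the last earlier time labelled $i_0=1$. Given $k_j$, let $k_j'\le k_j+T$ be the next labelled time, and let $i_{j+1}$ be its label. Stop if $i_{j+1}=0$. Otherwise let $k_{j+1}$ be the last time before $k_*$ with label $i_{j+1}$. This produces distinct labels $1=i_0,\dots,i_l=0$ with $l\le m$. By Lemma \ref{l:V}(1) and (3), $\sum_jV_{i_ji_{j+1}}\ge\nu$.

Since $k_*-k_0\le e^{\eta/\eps}+1$, there are at most $Cne^{m\eta/\eps}$ choices of the times and labels. The intervals $(k_j,k_j')$ are disjoint. By the Markov property and Lemma \ref{l:prob}(2), each choice has probability at most $e^{-(\nu-2m\eta)/\eps}$. The total is at most $Ce^{-m\eta/\eps}$.
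\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:edge}}]
Lemmas \ref{l:V}(2) and \ref{l:trap} give $0<\nu<\infty$. We have $V(\cdot,A)=0$ on $D$ and $V(\cdot,Z)=0$ on $Z$. Hence $V(\cdot,Z)\le\nu$ on $\X$, and Lemma \ref{l:prob}(3) gives the upper bound. Proposition \ref{p:lower} with $m=1$ gives the lower bound.
\end{proof}

\subsection{The tipping law}
\begin{proof}[\textbf{Proof of Theorem \ref{t:tip}}]
Fix $\rho$ with $A^\rho\cap(A')^\rho=\emptyset$. Let $\rho'$ satisfy Lemma \ref{l:trap} for both attractors, and let $r\le\rho'/2$. Take $T,c$ from that lemma with $\delta=r$. Put $B=A^{\rho'}$ and $t_*=\sup_{y\in\X}\E_y\tau$. By Theorem \ref{t:erg}(2), Lemma \ref{l:trap} and the Markov property,
\begin{equation}\label{eq:ui}
\tfrac12e^{c/\eps}\le t_*<\infty,\qquad\sup_y\P_y(\tau>2kt_*)\le2^{-k}\quad(k\in\mathbb N).
\end{equation}
Let $G\colon[0,\infty)\to[0,1]$ be Lipschitz, and set $g(y)=\E_yG(\tau/t_*)$. We first show that $g$ is asymptotically constant on $B$.

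\emph{Step 1: nearby points.} We claim that
\[
\gamma_\eps:=\sup\{|g(y)-g(y')|:y\in K,\ y'\in\X,\ \|y-y'\|\le\eps\}\to0.
\]
Use Proposition \ref{p:coupling} with $b=\eps^{3/2}$. Then $\widetilde\E(\mathrm d\P/\mathrm d\widetilde\P-1)^2\le e^{\sqrt\eps}-1$, so the total variation distance between $\P$ and $\widetilde\P$ tends to zero. With probability tending to one, $\sup_t\|U'(t)-U_y(t)\|\le r$. On this event, when one process reaches $(A')^r$, the other has reached $(A')^{2r}$. By Lemma \ref{l:trap}, each process reaches $(A')^r$ at most $T$ after it first reaches $(A')^{2r}$, with probability tending to one. The two tipping times then differ by at most $T=o(t_*)$. All these estimates are uniform, which proves the claim.

\emph{Step 2: oscillation on $B$.} Let $g^+=\sup_Bg$. Let $y\in B$, let $\sigma$ be a stopping time with $T\le\sigma\le1+1/\eps$, and let $E$ be any event. Up to probability $e^{-c/\eps}$ we have $\tau>\sigma$ and $U(\sigma)\in B$. The strong Markov property and \eqref{eq:ui} therefore give
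\begin{equation}\label{eq:harnack}
g^+-g(y)\ge\E_y\big[(g^+-g(U(\sigma)))\mathbf 1_E\big]-e^{-c/(2\eps)}.
\end{equation}

Fix $a\in A$ and $\eta=c/8$. Let $\sigma$ be the first time after $1/\eps$ at which $U_a\in K$, and let $\ell$ be a median of $g(U_a(\sigma))$. Choose $s_0$, independent of $\eps$, with $\P(\Xi\le s_0)\ge3/4$. For $\|y-a\|\le\varrho\le\rho'$, couple a solution $U'$ from $y$ to $U_a$, with $b=2C_1e^{s_0}\varrho^2$. Fix $\varrho$ so that $b<\eta$. On $\{\Xi\le s_0\}$ we have $\|U'(\sigma)-U_a(\sigma)\|\le\eps$. Hence $E=\{g(U'(\sigma))\le\ell+\gamma_\eps\}$ has $\P(E)\ge1/4$. By Cauchy--Schwarz,
\[
\widetilde\P(E)\ge\P(E)^2e^{-b/\eps}\ge e^{-\eta/\eps}.
\]
Put $\omega=(g^+-\ell-\gamma_\eps)_+$. Applying \eqref{eq:harnack} under $\widetilde\P$ gives
\[
g^+-g(y)\ge e^{-\eta/\eps}\omega-e^{-c/(2\eps)}\qquad\text{if }\|y-a\|\le\varrho.
\]

Now let $y\in B$ be arbitrary. With probability at least $1/2$, $U(T)$ lies in the compact set $B\cap K_1$, on which $V(\cdot,a)=0$. By Lemma \ref{l:prob}(3), $U$ comes within $\varrho$ of $a$ during a fixed interval $[T,T']$, with probability at least $e^{-\eta/\eps}$. Use \eqref{eq:harnack} at the first such time, truncated at $T'$:
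\[
g^+-g(y)\ge e^{-2\eta/\eps}\omega-2e^{-c/(2\eps)}.
\]
The infimum of the left side over $B$ is zero, so $\omega\to0$. The same argument applies to $1-g$, with median $1-\ell$. Therefore $\sup_Bg-\inf_Bg\to0$.

\emph{Step 3: loss of memory.} By density and Lemma \ref{l:V}(4), $V(\cdot,A\cup A')=0$ on $\X$. By Lemma \ref{l:prob}(3), the set $B\cup(A')^r$ is reached from any point in mean time at most $e^{c/(4\eps)}=o(t_*)$. Thus $\sup_B\E_y\tau/t_*\to1$. Step 2 and \eqref{eq:ui} then give $\E_y\tau/t_*\to1$ uniformly on $B$.

Fix $s>0$ and restart the process at time $st_*-e^{c/(2\eps)}$. The same hitting estimate and Lemma \ref{l:trap} show that $\P_a(\tau>st_*,\ U(st_*)\notin B)\to0$. With $\vartheta=\tau/t_*$, Step 2 yields
\[
\E_a[G(\vartheta-s)\mathbf 1_{\{\vartheta>s\}}]=\P_a(\vartheta>s)\,\E_aG(\vartheta)+o(1).
\]
By \eqref{eq:ui}, the laws of $\vartheta$ are tight, and every limit law has mean one. Its tail function $q$ satisfies $q(s+t)=q(s)q(t)$, first at continuity points $s$ and then everywhere by right continuity. Hence $q(t)=e^{-t}$.

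From $x\in D$, the process reaches $B$ in bounded time and before $\tau$, with probability tending to one. So Step 2 and \eqref{eq:ui} give the same limit law, and $\E_x\tau\sim t_*$. This proves (1).

\emph{Step 4: the exponent.} By Lemma \ref{l:V}, $V(\cdot,A')\le V(A,A')$ on $\X$ and $V(A,\overline{D'})=V(A,A')$. The upper bound in (2) is then Lemma \ref{l:prob}(3). For the lower bound, apply Proposition \ref{p:lower} with $Z=\overline{D'}$. By Lemma \ref{l:trap}, $\tau(Z^\delta)\le\tau+T(\delta)$ with probability tending to one, and the claim follows.
\end{proof}

\subsection{The invariant measures}
\begin{proof}[\textbf{Proof of Theorem \ref{t:stat}}]
By Lemma \ref{l:prob}(1), $\mu^\eps(\X\setminus K_s)\le e^{-s/\eps}$. By (A3) in the appendix, every sequence $\eps\downarrow0$ has a subsequence along which an LDP holds, with a good rate function $W$ satisfying $\min W=0$. It suffices to identify $W$. Let $U$ be the stationary solution.

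Stationarity, \eqref{eq:low} and \eqref{eq:stab} give $W(y)\le W(x)+V(x,y)$. Hence $W$ has a constant value $W_i$ on $M_i$. Conversely, let $B$ be a closed ball around $y$ and let $B_i=M_i^\varrho\cap K_s$. By Lemma \ref{l:prob}(1) and (4),
\[
\mu^\eps(B)\le\sum_i\sum_{k=1}^T\P\big(U(k)\in B_i,\ U(T+1)\in B\cap K_s\big)+(T+2)e^{-s/\eps}.
\]
Lemma \ref{l:prob}(2) gives $W(y)\ge s\wedge\min_i(\inf_{B_i}W+V(B_i,B\cap K_s))$. This bound does not depend on $T$. Shrink $B$ and $\varrho$, and then let $s\to\infty$. By lower semicontinuity,
\begin{equation}\label{eq:W}
W(y)=\min_i\big(W_i+V(M_i,y)\big).
\end{equation}
In particular $\min_iW_i=0$, and all $W_i$ are finite by Lemma \ref{l:V}(2).

For a non-empty proper subset $I$ of $\{1,\dots,m\}$, put $J(I)=\min_{i\in I,\,j\notin I}(W_i+V_{ij})$. We claim that
\begin{equation}\label{eq:balance}
J(I)=J(I^c).
\end{equation}
Take $\varrho$ so small that the sets $M_i^\varrho$ are disjoint, and label an integer $k$ by $i$ if $U(k)\in M_i^\varrho$. Let $p(I)$ be the probability that time $0$ has a label in $I$ and the next label is in $I^c$. Crossings in the two directions alternate, so stationarity gives $p(I)=p(I^c)$.

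As above, $\limsup\eps\log p(I)\le-J(I)+o(1)$ as $\varrho\downarrow0$. On the other hand, let $j\notin I$ and $i\in I$. Extend an almost optimal path from $M_j$ to $M_i$, without control, to an integer time $k$. By \eqref{eq:low} and \eqref{eq:stab},
\[
k\,p(I^c)\ge\P(U(0)\in M_j^\varrho,\ U(k)\in M_i^\varrho)\ge e^{-(W_j+V_{ji}+\eta)/\eps}.
\]
Thus $J(I)\le J(I^c)$, and \eqref{eq:balance} follows by symmetry.

The relations \eqref{eq:balance} determine $(W_i)$ up to a constant. Indeed, let $(W_i')$ be another solution, and let $I$ be the set where $W_i-W_i'$ attains its minimum $c$. If $I$ were proper, then $J(I)=J'(I)+c$ and $J(I^c)>J'(I^c)+c$, a contradiction. Finally, consider the finite Markov chain with jump rates $e^{-V_{ij}/\eps}$. Its stationary flux from $I$ to $I^c$ equals the reverse flux. By (A4), $(\mathcal W_i)$ therefore satisfies \eqref{eq:balance}. So $W_i=\mathcal W_i-\min_j\mathcal W_j$, and \eqref{eq:W} completes the proof.
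\end{proof}

\section{Controlled stochastic equation}\label{s:est}

We need two bounds for the nonlinearity:
\begin{align}
\|\sN(U,U')\|&\lesssim\big\||v||\nabla U'|\big\|+\|U\|_{3/2}\|U'\|_*\lesssim\|U\|_{3/2}\|U'\|_{3/2},\label{eq:N1}\\
|(\sN(Y',U),Y)|&\lesssim\|U\|_*\|Y'\|_{3/4}\|Y\|_{3/4}.\label{eq:N2}
\end{align}
For \eqref{eq:N1}, estimate $w$ in $L^\infty_zL^4$, $\partial_zU'$ in $L^2_zL^4$, $v$ in $L^6$ and $\nabla U'$ in $L^3$. For \eqref{eq:N2}, use the product rules $H^{3/4}\cdot H^{3/4}\subset H^{1/2}$ and $H^{1/2}\cdot H^{3/4}\subset H^{1/4}$ on $\T^2$. In the horizontal term, pair $\nabla_\h U\in L^\infty_zH^{-1/2}$ with $Y'\otimes Y\in L^1_zH^{1/2}$. In the vertical term, pair the vertical velocity of $Y'$, which lies in $L^\infty_zH^{-1/4}$, with $\partial_zU\cdot Y\in L^1_zH^{1/4}$.

\subsection{An intermediate energy}
Let $\Lambda=(1-\partial_z^2)^{-1/2}$, with Neumann conditions. It commutes with $\nabla_\h$ and $\Q$, and $\Lambda\Q=\Q$. The norm $\|\Lambda g\|$ is dual to that of $H^1_zL^2$. By duality,
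\[
\|\Lambda(\chi g)\|\lesssim\|\chi\|_{C^1}\|\Lambda g\|,\qquad\Big\|\int_{-h}^zg\Big\|\lesssim\|\Lambda g\|,\qquad\|\Lambda\partial_zg\|\le\|g\|\ \text{ if }g|_{\partial\Dom}=0.
\]
Put $c_n=\|\phi_n\|_{C^1}$. Since $\phi_n^3\partial_zg=\partial_z(\phi_n^3g)-g\,\partial_z\phi_n^3$, we obtain
\begin{equation}\label{eq:Lambda}
\|\Q g\|\le\|\Lambda g\|,\qquad\|\Lambda(\phi_n\cdot\nabla g)\|\lesssim c_n(\|\Lambda\nabla_\h g\|+\|g\|).
\end{equation}
Let $a(z)=\operatorname{diag}(0,0,\alpha(z+h)/h)$ and $\partial^\sharp=\partial_z+a$. For $U\in\Hs^2$, the function $\zeta=\partial^\sharp U$ vanishes on $\partial\Dom$. Define
\begin{align*}
\cE_1&=\|U\|_{L^4}^4,&\cE_2&=\|\Lambda\nabla_\h v\|^2,&\cE_3&=\|\zeta\|^2,\\
\cD_1&=\big\||U||\nabla U|\big\|^2,&\cD_2&=\|\Lambda\Delta_\h v\|^2,&\cD_3&=\|\nabla\zeta\|^2.
\end{align*}
Set $\cE=1+C_2\cE_1+\cE_2+\cE_3$, $\cD=\cD_1+\cD_2+\cD_3$ and $\cG=\cD+(1+\|U\|_1^2)\cE$. Primes on these functionals denote derivatives at $U$.

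\begin{lemma}\label{l:E}
If $C_2$ is large enough, then for all $U\in\Hs^2$,
\begin{gather}
\cE'[F(U)]\le-\cD+C(1+\|U\|_1^2)\cE,\label{eq:drift}\\
|\cE'[\sT_nU]|^2\lesssim c_n^2\cE\cG,\qquad|\cE'[\sT_n^2U]|+|\cE''[\sT_nU,\sT_nU]|\lesssim c_n^2\cG.\label{eq:noise}
\end{gather}
\end{lemma}
\begin{proof}
For $G=(G_v,G_\theta)\in\Ls$ we have
\[
\cE_1'[G]=4(G,|U|^2U),\qquad\cE_2'[G]=-2(\Lambda G_v,\Lambda\Delta_\h v),\qquad\cE_3'[G]=2(G,a\zeta-\partial_z\zeta).
\]
The function $\Q g$ is independent of $z$, and $W^{1,1}(\T^2)\subset L^2(\T^2)$. Hence
\begin{equation}\label{eq:press}
|(\Q g,|U|^2U)|\lesssim\|\Q g\|\,\big\|\overline{|U|^3}\big\|_{W^{1,1}}\lesssim\|\Q g\|\,\cE_1^{1/2}\|U\|_1.
\end{equation}
Moreover $\partial^\sharp\Q=0$ and $\partial^\sharp(b\cdot\nabla G)=\nabla\cdot(b\otimes\partial^\sharp G+\partial_zb\otimes G)-b^3a'G$. Testing with $\zeta\in H_0^1$ gives, for $G\in\Hs^1$,
\begin{equation}\label{eq:E3}
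\tfrac12\cE_3'[\sT_bG]=-(\partial^\sharp G,b\cdot\nabla\zeta)-(G,\partial_zb\cdot\nabla\zeta)-(b^3a'G,\zeta).
\end{equation}
The first term on the right vanishes if $G=U$.

\emph{Step 1: the drift.} Put $\mathcal R=(1+\|U\|_1^2)(1+\cE_1)$ and $F_0=\sJ U+\mathbb Pf$, so that $\|F_0\|\lesssim1+\|U\|_1$.

We have $\cE_1'[\Delta U]\le-4\cD_1$, since $\alpha>0$, and $(u\cdot\nabla U,|U|^2U)=0$. The identity $\overline{u\cdot\nabla v}=\nabla_\h\cdot\overline{v\otimes v}$ gives $\|\Q[u\cdot\nabla U]\|\lesssim\cD_1^{1/2}$. Also
\[
\big\||U|^3\big\|\le\|U\|_{L^4}\big\||U|^2\big\|_{L^4}\lesssim\cE_1^{1/4}(\cE_1+\cD_1)^{1/2},
\]
which controls the term with $F_0$. By \eqref{eq:press} and Young's inequality,
\[
\cE_1'[F(U)]\le-2\cD_1+C\mathcal R.
\]

Next, $\cE_2'[\Delta U]\le-2\cD_2$. We have $\|w\|_{L^\infty_zL^2}\lesssim\|U\|_1$ and $\|\nabla_\h w\|\lesssim\cD_2^{1/2}$, and $w$ has zero horizontal mean. Ladyzhenskaya's inequality on $\T^2$ gives $\|w\|_{L^4}^4\lesssim\|U\|_1^2\cD_2$. Writing $u\cdot\nabla v=\nabla_\h\cdot(v\otimes v)+\partial_z(wv)$, we get
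\[
\|\Lambda(u\cdot\nabla v)\|^2\lesssim\cD_1+\|wv\|^2\lesssim\cD_1+\|U\|_1\cE_1^{1/2}\cD_2^{1/2}.
\]
Therefore $\cE_2'[F(U)]\le-\cD_2+C\cD_1+C\mathcal R$.

Finally, $\partial^\sharp\Delta U=\Delta\zeta-2a'\partial_zU$, so $\cE_3'[\Delta U]\le-2\cD_3+C\|U\|_1^2$. Since $|\partial_zu|\lesssim|\nabla v|$, \eqref{eq:E3} gives
\[
|\cE_3'[\sN(U,U)]|\lesssim\cD_1^{1/2}\cD_3^{1/2}+\|U\|_1(\cD_1+\cE_1)^{1/2}.
\]
Therefore $\cE_3'[F(U)]\le-\cD_3+C\cD_1+C\mathcal R$. A large $C_2$ now gives \eqref{eq:drift}.

\emph{Step 2: the noise.} Let $G=\sT_nU=\phi_n\cdot\nabla U-q$, where $q=\Q[\phi_n\cdot\nabla U]$, and put $\mathcal H=\cD_2^{1/2}+\|U\|_1$. Apply \eqref{eq:Lambda} to $v$, to its horizontal derivatives, and to $G_v$. This gives
\begin{equation}\label{eq:G}
\|q\|+\|\Lambda G_v\|\lesssim c_n\cE^{1/2},\qquad\|\nabla_\h q\|+\|\Lambda\nabla_\h G_v\|\lesssim c_n\mathcal H,\qquad\|\Lambda(\phi_n\cdot\nabla G_v)\|\lesssim c_n^2\mathcal H.
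\end{equation}
These bounds prove \eqref{eq:noise} for $\cE_2$.

For $\cE_1$, we have $\cE_1'[G]=-4(q,|U|^2U)$, so \eqref{eq:press} gives the first bound. Ladyzhenskaya's inequality for $q$, together with $\|q\|\lesssim c_n\|U\|_1$, gives
\[
|\cE_1''[G,G]|\lesssim\big\||U|G\big\|^2\lesssim c_n^2\cD_1+\cE_1^{1/2}\|q\|\|\nabla_\h q\|\lesssim c_n^2\cG.
\]
After an integration by parts, \eqref{eq:press} and \eqref{eq:G} give
\[
|\cE_1'[\sT_nG]|\lesssim c_n\big\||U|G\big\|\cD_1^{1/2}+c_n^2\mathcal H\,\cE_1^{1/2}\|U\|_1\lesssim c_n^2\cG.
\]

For $\cE_3$, use \eqref{eq:E3} with $b=\phi_n$, applied to $U$ and to $G$. The claim follows from $\|G\|+\|\partial^\sharp G\|\lesssim c_n(\cD_3^{1/2}+\|U\|_1)$.
\end{proof}

\subsection{$H^1$-estimates}
\begin{proof}[Proof of Proposition \ref{p:wp}]
The operator $\sT_n$ maps $\Hs^2\to\Hs^1\to\Ls$, with norms $\lesssim c_n$. So the linear part of the uncontrolled equation is coercive on the triple $(\Hs^2,\Hs^1,\Ls)$ for small $\eps$. For bounded $\varphi$, \eqref{eq:N1} and (A1) give a unique maximal solution. The estimates below hold, after localization, for any local solution and any control.

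It\^o's formula for $\cE(U)$ follows by applying it to $\Pi_kU$ and letting $k\to\infty$. By \eqref{eq:noise}, the control contributes at most $C|\varphi|(\cE\cG)^{1/2}$. Thus, for small $\eps$, Lemma \ref{l:E} gives
\[
\dd\cE+\tfrac12\cD\dd t\le p\,\cE\dd t+\dd M,\qquad\dd\langle M\rangle\le C\eps\,\cE(\cD+p\,\cE)\dd t,
\]
where $p=C(1+\|U\|_1^2+|\varphi|^2)$ and $M$ is a local martingale. By \eqref{eq:energy}, $\int_0^Tp\dd t\le C(\rho,T)$ almost surely. Put
\[
\Gamma_t=e^{-2\int_0^tp},\qquad\Sigma=\sup_{[0,T]}\Gamma\cE+\int_0^T\Gamma(\tfrac12\cD+p\,\cE)\dd t.
\]
Then $\Sigma\le2\cE(x)+2\sup|\int\Gamma\dd M|$, and the quadratic variation of $\int\Gamma\dd M$ is at most $C\eps\Sigma^2$. The Burkholder--Davis--Gundy inequality gives $\E\Sigma^4\le C\cE(x)^4+C\eps^2\E\Sigma^4$. Here $C$ does not depend on $\rho$ or $T$, so the last term can be absorbed for $\eps\le\eps_1$. Interpolation gives $\|U\|_*^4\lesssim\cE(\cD+\|U\|_1^2)$. This proves the second bound in \eqref{eq:bounds}, and also $\E\int_0^T\cD_1\dd t\le C$.

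By It\^o's formula and the first inequality in \eqref{eq:N1},
\[
\dd\|U\|_1^2+\|U\|_2^2\dd t\le C(1+\cD_1)\dd t+C(1+|\varphi|^2+\|U\|_*^4)\|U\|_1^2\dd t+\dd M'.
\]
For $\eps=0$, Gr\"onwall's inequality gives the first bound in \eqref{eq:bounds}. For $\eps>0$, multiply by the integrating factor. The resulting local martingale is bounded below by an integrable random variable, so it is a.s.\ bounded. Hence $\|U\|_\mr<\infty$ a.s., and the solution is global by (A1).

For \eqref{eq:comp}, let $U'=U_{x'}^{\eps,\varphi'}$, $U=S^\varphi x$ and $Y=U'-U$. We may assume $\|x-x'\|_1<1$. Stop when the $\mr$-norm of $Y$ reaches $1$. Until then $\|U\|_\mr+\|U'\|_\mr\le C$, and \eqref{eq:N1} gives
\begin{align*}
\dd\|Y\|_1^2+\|Y\|_2^2\dd t&\le C(1+|\varphi'|^2+\|U\|_{3/2}^4+\|U'\|_{3/2}^4)\|Y\|_1^2\dd t\\
&\quad+C(|\varphi-\varphi'|^2+\eps\|U'\|_2^2)\dd t+\dd M'',
\end{align*}
with $\langle M''\rangle\le C\eps$. Apply Gr\"onwall's inequality pathwise and take expectations.

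Existence for general controls follows from Girsanov's theorem if $\eps>0$, and from \eqref{eq:comp} by approximation if $\eps=0$. Finally, let $Y$ be the difference of two solutions $U',U$ with the same noise and control. By skew-symmetry and \eqref{eq:N2},
\begin{equation}\label{eq:Y}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|Y\|^2+\tfrac34\|Y\|_1^2\le|(\sN(Y,U),Y)|\le C\|U\|_*\|Y\|_{3/4}^2\le\tfrac14\|Y\|_1^2+\tfrac{C_0}2\|U\|_*^4\|Y\|^2.
\end{equation}
This proves \eqref{eq:stab} and uniqueness.
\end{proof}

\subsection{Uniform large deviations}
\begin{proof}[Proof of Proposition \ref{p:ldp}]
We argue as in \cite{Sal}. By (A2), for every bounded Borel function $G$ on path space,
\[
-\eps\log\E e^{-G(U_x)/\eps}=\inf_\psi\E\big[I_T(\psi)+G(U_x^{\eps,\psi})\big].
\]
For \eqref{eq:low}, let $G=0$ on the open $\delta$-ball around $S^\varphi x$ and $G=s+1$ elsewhere. Take $\psi=\varphi$. By \eqref{eq:comp}, the probability in \eqref{eq:low} is at least $e^{-(I_T(\varphi)+o(1))/\eps}-e^{-(s+1)/\eps}$.

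For \eqref{eq:up}, let $G=s$ on the open $\delta$-neighbourhood of $\Phi_x(s)$ and $G=0$ elsewhere. Given $\psi$, let $\hat\psi$ be $\psi$ switched off when its cost reaches $s$. On $\{I_T(\psi)\le s\}$ the two controlled solutions agree. Applying \eqref{eq:comp} to $\hat\psi$, we find that $I_T(\psi)+G(U_x^{\eps,\psi})\ge s$ with probability $1-o(1)$. So the infimum is at least $s-o(1)$. All the error terms are uniform in $x$ and the controls.
\end{proof}

\section{Synchronization by transport}\label{s:sync}

\subsection{The feedback}
By Assumption \ref{ass}, there is a bounded linear map $\sK\colon\Ls\to\ell^2$ with $\sum_n(\sK Y)_n\phi_n=u(\Pi_NY)$. Let $U$ be a solution in $\X$ with a bounded control $\varphi$. Let $U'$ solve \eqref{eq:C}, starting in $\X$, with the same noise and the control
\[
\varphi+\psi,\qquad\psi=\sK(U'-U).
\]
The added term is $\sN(\Pi_N(U'-U),U')$, so (A1) gives a local solution. By \eqref{eq:energy}, $\psi$ is bounded. The estimates of Section \ref{s:est} then show that the solution is global.

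Put $Y=U'-U$. Since $\sN(U',U')-\sN(U,U)=\sN(U,Y)+\sN(Y,U')$, we have
\[
\dd Y=\Big[-\sA Y+\sJ Y-\sN(U,Y)-\sN(Y-\Pi_NY,U')+\sum_n\varphi_n\sT_nY\Big]\dd t+\sqrt\eps\sum_n\sT_nY\circ\dd\beta^n.
\]
Every term that transports $Y$ drops out of the energy balance. In particular, $U'$ can be replaced by $U$ there. By \eqref{eq:N2},
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|Y\|^2+\tfrac34\|Y\|_1^2\le C\|U\|_*\|Y-\Pi_NY\|_{3/4}\|Y\|_{3/4}.
\]
The right side is at most $C'\lambda_{N+1}^{-1/8}\|U\|_*\|Y\|_1^2$. Hence it is at most $\frac14\|Y\|_1^2$ when $\|U\|_*\le L:=\lambda_{N+1}^{1/8}/(4C')$. Otherwise we bound it as in \eqref{eq:Y}. Thus, pathwise,
\begin{equation}\label{eq:sync}
\tfrac{\mathrm d}{\mathrm dt}\|Y\|^2\le\big(-\lambda_1+k_L(U)\big)\|Y\|^2,\qquad k_L(U):=C_0\|U\|_*^4\mathbf 1_{\{\|U\|_*>L\}}.
\end{equation}

We now choose $N$. By \eqref{eq:bounds}, every orbit from $K$ passes through a fixed ball of $\Hs^2$ during $[0,1]$. This ball is compact in $\Hs^1$. By \eqref{eq:comp}, the functions $t\mapsto\|S_tx\|_*^4$, for $x$ in the ball, form a compact subset of $L^1(0,3)$. They are therefore uniformly integrable. Since $L\to\infty$ with $N$, we can fix $N$, depending only on the deterministic equation, such that
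\begin{equation}\label{eq:N}
16\sup_{x\in K}\int_1^3k_{L/2}(S_tx)\dd t\le\frac{\lambda_1}8.
\end{equation}
We combine this with the elementary inequality
\begin{equation}\label{eq:k}
k_L(U)\le16k_{L/2}(U^0)+16C_0\|U-U^0\|_*^4.
\end{equation}
Write $\xi_j=\int_j^{j+1}k_L(U)\dd t$. For $j\ge2$, the solution $U$ visits $K$ at a first time $\sigma_j\in[j-2,j-1]$, and $[j,j+1]\subset\sigma_j+[1,3]$.

\subsection{Skeleton equation}
\begin{proof}[Proof of Proposition \ref{p:shadow}]
Let $U=S^\varphi x$. On $[0,1]$ take $\psi=0$. Apply \eqref{eq:stab} and \eqref{eq:bounds}, using whichever initial value has $\Hs^1$-norm at most $\rho$. This gives $\|Y\|\le C\|x-x'\|$ on $[0,1]$. From time $1$ on, use the feedback.

Restarting in $K$, \eqref{eq:bounds} gives $\xi_j\le C(\rho)$ for all $j\ge1$. By \eqref{eq:comp}, \eqref{eq:N} and \eqref{eq:k}, applied from time $\sigma_j$, there is $\eta>0$ such that $\xi_j\le\lambda_1/4$ whenever $j\ge2$ and $\int_{j-2}^{j+1}|\varphi|^2\dd t\le\eta$. The last condition fails for at most $6\rho/\eta$ indices. Hence
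\[
\int_1^tk_L(U)\dd s\le C(\rho)+\lambda_1t/4.
\]
The decay now follows from \eqref{eq:sync}. The bound on the cost follows from $|\psi|\le\|\sK\|\|Y\|$.
\end{proof}

\subsection{Stochastic equation}
\begin{proof}[Proof of Proposition \ref{p:coupling}]
By \eqref{eq:comp}, $\int_0^3\|U_y(t)-S_ty\|_*^4\dd t\to0$ in probability as $\eps\downarrow0$, uniformly in $y\in K$. By \eqref{eq:bounds}, the convergence also holds in mean. So \eqref{eq:N} and \eqref{eq:k} give $\eps_0\le\eps_1$ such that
\[
\sup_{y\in K}\E\int_1^3k_L(U_y)\dd t\le\lambda_1/4\qquad(\eps\le\eps_0).
\]

Let $U=U_x$. The strong Markov property gives $\E[\xi_j\mid\mathcal F_{j-2}]\le\lambda_1/4$ for $j\ge2$, and $\E\xi_j^2\le C(\rho)$ for all $j$. Along each residue class modulo $3$, the variables $\xi_j-\E[\xi_j\mid\mathcal F_{j-2}]$ are martingale differences. Put
\[
\Xi=\sup_{t\ge0}\Big(\int_0^tk_L(U)\dd s-\frac{\lambda_1t}2\Big).
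\]
Doob's inequality on dyadic blocks gives, for large $s$,
\[
\P(\Xi>s)\le C(\rho)\sum_{l\ge0}\frac{2^l}{(s+2^l)^2}\le\frac{C(\rho)}s.
\]

Use the feedback from time $0$. By \eqref{eq:sync}, $\|Y(t)\|^2\le e^{\Xi-\lambda_1t/2}\|x-x'\|^2$. Hence $\int_0^\infty|\psi|^2\dd t\le C_1e^\Xi\|x-x'\|^2$, with $C_1=1+2\|\sK\|^2/\lambda_1$. Let $\hat\psi$ be $\psi$ switched off when $\int|\psi|^2\dd t$ reaches $b$. Define
\[
U'=U_{x'}^{\eps,\hat\psi},\qquad\frac{\mathrm d\widetilde\P}{\mathrm d\P}=\exp\Big(-\frac1{\sqrt\eps}\int_0^\infty\hat\psi\cdot\mathrm d\beta-\frac1{2\eps}\int_0^\infty|\hat\psi|^2\dd t\Big).
\]
Girsanov's theorem gives (1). The inverse density is the terminal value of an exponential martingale times a factor at most $e^{b/\eps}$, which gives (2). On the event in (3), the feedback is never switched off, so (3) holds.
\end{proof}

\appendix
\section{Abstract results used in the proofs}

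\noindent\textbf{(A1) Local solutions} \cite[Th.\ 3.3]{AV}. Let $(\mathcal V,H,\mathcal V^*)$ be a Gelfand triple of Hilbert spaces, and let $E=[\mathcal V^*,\mathcal V]_{3/4}$. Suppose that $A_0\in\mathcal L(\mathcal V,\mathcal V^*)$ and $B_0\in\mathcal L(\mathcal V,\mathcal L_2(\ell^2,H))$ satisfy
\[
\langle A_0y,y\rangle-\tfrac12\|B_0y\|^2_{\mathcal L_2}\ge c\|y\|_{\mathcal V}^2-C\|y\|_H^2
\]
with $c>0$. Let $G$ be progressively measurable, with $G(\cdot,0)$ bounded in $\mathcal V^*$ and
\[
\|G(t,y)-G(t,y')\|_{\mathcal V^*}\le C(1+\|y\|_E+\|y'\|_E)\|y-y'\|_E.
\]
Then $\dd y+A_0y\dd t=G(t,y)\dd t+B_0y\dd\beta$ has a unique maximal solution for each initial value in $H$. If its lifetime $\sigma$ is finite, then almost surely $\sup_{t<\sigma}\|y\|_H^2+\int_0^\sigma\|y\|_{\mathcal V}^2\dd t=\infty$. In our application $E=\Hs^{3/2}$.

\smallskip\noindent\textbf{(A2) Variational representation} \cite[Ch.\ 8]{BD}. For every bounded Borel functional $G$ of $\beta|_{[0,T]}$,
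\[
-\log\E e^{-G(\beta)}=\inf_\psi\E\Big[I_T(\psi)+G\Big(\beta+\int_0^\cdot\psi\dd t\Big)\Big],
\]
where the infimum is over controls.

\smallskip\noindent\textbf{(A3) Compactness} \cite[Lem.\ 4.1.23]{DZ}. An exponentially tight sequence of probability measures on a separable metric space has a subsequence that satisfies an LDP with a good rate function.

\smallskip\noindent\textbf{(A4) Tree formula} \cite[Ch.\ 6, Lem.\ 3.1]{FW}. For a finite Markov chain with positive rates $r_{jk}$, the stationary weight of $i$ is proportional to $\sum_g\prod_{(j\to k)\in g}r_{jk}$. The sum runs over the spanning trees directed towards $i$.

\end{document}
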